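\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bk}{\mathbf k}
\newcommand{\wB}{\widetilde B}
\newcommand{\wb}{\widetilde b}
\newcommand{\wn}{\widetilde\nu}

\title[Conjectures on $\mathbf g$-vectors and criteria for totality]{Conjectures on $\mathbf g$-vectors without total mutability and criteria for totally sign-skew-symmetric matrices}
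\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjectures on sign-coherence, on the basis property and on the recurrence of $\mathbf g$-vectors for an arbitrary integer matrix with zero diagonal, along every mutation sequence in which each mutated row and column have opposite signs. The matrix need not be totally sign-skew-symmetric, and the condition on the sequence cannot be dropped. The same method gives two criteria for totality. A sign-skew-symmetric matrix is totally sign-skew-symmetric if it has a reddening sequence of this kind, or if its strongly connected components are skew-symmetrizable. In the second case it has an unfolding by an infinite skew-symmetrizable matrix.
\end{abstract}

\maketitle

\section{Introduction}

An integer matrix $B=(b_{ij})$ is {\bf sign-skew-symmetric} if $\sgn b_{ij}=-\sgn b_{ji}$ for all $i,j$. It is {\bf totally sign-skew-symmetric} if all its iterated mutations have this property too. Fomin and Zelevinsky \cite{fz1} attach a cluster algebra to each such matrix. With principal coefficients $y_1,\dots,y_n$, every cluster variable is homogeneous for the grading $\deg x_i=e_i$, $\deg y_j=-Be_j$, and its degree is called its {\bf $\mathbf g$-vector}. The following statements were conjectured in \cite{fz4}.

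\begin{conjecture}[\cite{fz4}, Conjecture 6.13]\label{c1}
For each cluster and each $i$, the $i$-th coordinates of the $\mathbf g$-vectors of the cluster are all $\ge0$ or all $\le0$.
\end{conjecture}

\begin{conjecture}[\cite{fz4}, Conjecture 7.10(2)]\label{c2}
The $\mathbf g$-vectors of each cluster are a basis of $\mathbb Z^n$.
\end{conjecture}

\begin{conjecture}[\cite{fz4}, Conjecture 7.12]\label{c3}
When the initial seed, with matrix $B$, is replaced by its mutation in direction $k$, a $\mathbf g$-vector $(g_i)$ is replaced by $(g_i')$, where
\[
g'_k=-g_k,\qquad g'_i=g_i+[b_{ik}]_+g_k-b_{ik}\min(g_k,0)\quad(i\ne k).
\]
\end{conjecture}

\begin{remark}
(1) These conjectures were proved in \cite{DWZ} for skew-symmetric matrices, and they follow from \cite{GHKK,NZ} for skew-symmetrizable ones. Cao, Huang and Li \cite{CHL} proved them for acyclic sign-skew-symmetric matrices. For all totally sign-skew-symmetric matrices, Li and Pan \cite{LP} obtained the sign-coherence of $\mathbf c$-vectors, Liu \cite{Liu} reduced the conjectures to a comparison of signs for $B$ and $-B^T$, and Pan \cite{Pan} established this comparison. All these results assume totality.

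(2) Totality is a condition on infinitely many matrices, and deciding when it holds is singled out in \cite{LP} as a principal remaining problem. To our knowledge, the available examples come from skew-symmetrizable matrices, from a $3\times3$ family in \cite[Proposition 4.7]{fz1}, and from acyclic matrices. The last case was asked in \cite[Problem 1.28]{BFZ} and settled by Huang and Li \cite{HL} through unfolding and categorification.
\end{remark}

In this paper an {\bf exchange matrix} is any square integer matrix with zero diagonal. An index $k$ is {\bf admissible} for $B$ if $\sgn b_{kj}=-\sgn b_{jk}$ for all $j$. A sequence $(k_1,\dots,k_m)$ is admissible if each $k_i$ is admissible for $\mu_{k_{i-1}}\cdots\mu_{k_1}B$. Thus $B$ is totally sign-skew-symmetric exactly when every sequence is admissible. Our main results are the following.

(1) Conjectures \ref{c1}--\ref{c3} hold for every exchange matrix along every admissible sequence. See Theorems \ref{sign} and \ref{rec}. Admissibility cannot be dropped, by Proposition \ref{sharp}.

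(2) An exchange matrix with one admissible reddening sequence is totally sign-skew-symmetric. See Theorem \ref{red}.

(3) Every matrix obtained from skew-symmetrizable ones by triangular extensions, mutations and passage to principal submatrices is totally sign-skew-symmetric and has a skew-symmetrizable unfolding. See Theorem \ref{total}. In particular, the cycle condition that characterizes skew-symmetrizability need only hold on \emph{oriented} cycles to give totality. See Corollary \ref{cycles}.

Each of (2) and (3) contains the totality theorem of \cite{HL}. We do not obtain a complete characterization of totality (see Remark \ref{open}), and we do not extend the categorification given in \cite{CHL}.

The proofs are elementary and use none of the theorems quoted above. We interpret a row of the matrix of $\mathbf g$-vectors as the numbers of points of some effective divisors on a non-archimedean disc. This is inspired by the description of cluster varieties as blow-ups \cite{GHK} and by the counts of analytic discs in \cite{KY}. The mutation of discs resembles the reproduction procedure of \cite{MV}. The matrix computation in Step 1 of Proposition \ref{main} follows Nakanishi and Zelevinsky \cite{NZ}, whose argument was adapted to the sign-skew-symmetric case in \cite{Liu}.

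\section{An overview of admissible mutations}

Let $B$ be an exchange matrix indexed by a finite set $I$. We write $B_J$ for its principal submatrix on $J\subseteq I$, $e_i$ for the standard column vectors, and $[a]_+=\max(a,0)$, taken entrywise. The mutation $\mu_kB$ changes the signs of row $k$ and column $k$, and replaces every other entry $b_{ij}$ by
\begin{equation}\label{mut}
b_{ij}+b_{ik}[\eps b_{kj}]_++[-\eps b_{ik}]_+b_{kj}.
\end{equation}
This expression does not depend on the sign $\eps=\pm1$. If $k$ is admissible, then $\mu_kB$ has zero diagonal and $k$ is admissible for it. Mutation is an involution and commutes with negation and transposition. Hence $\pm B$ and $\pm B^T$ have the same admissible sequences, and admissible sequences can be reversed.

Put $J_k=\Id-2e_ke_k^T$ and
\[
P_k^\eps(B)=J_k+e_k[\eps e_k^TB]_+,\qquad Q_k^\eps(B)=J_k+[-\eps Be_k]_+e_k^T .
\]
Since $b_{kk}=0$, both matrices are involutions, and one checks directly that
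\begin{gather}
\mu_kB=Q_k^\eps(B)\,B\,P_k^\eps(B),\quad P_k^\eps(\mu_kB)=P_k^{-\eps}(B),\quad Q_k^\eps(\mu_kB)=Q_k^{-\eps}(B),\label{pq1}\\
P_k^\eps(B^T)=Q_k^{-\eps}(B)^T,\qquad P_k^\eps(-B^T)=Q_k^{\eps}(B)^T,\label{pq2}\\
P_k^\eps(B)-P_k^{-\eps}(B)=\eps e_ke_k^TB,\qquad Q_k^\eps(B)-Q_k^{-\eps}(B)=-\eps Be_ke_k^T.\label{pq3}
\end{gather}
The matrix $P_k^\eps$ changes only the $k$-th coordinate of a column vector, sends $e_k$ to $-e_k$, and fixes every row vector whose $k$-th coordinate is zero. The same holds for $Q_k^\eps$ with rows and columns interchanged.

For a row vector $\theta\in\mathbb R^I$ put $\mu_k\theta=\theta P_k^\eps(B)$, where $\eps\theta_k\ge0$. This is the usual mutation of an additional row of $B$. It is a homeomorphism of $\mathbb R^I$ that negates $\theta_k$ and fixes the hyperplane $\theta_k=0$ pointwise.

Let $\bk=(k_1,\dots,k_m)$ be admissible and $B_i=\mu_{k_i}\cdots\mu_{k_1}B$. Let $C_0=\Id$, and obtain $C_i$ by mutating each row of $C_{i-1}$ in direction $k_i$ with respect to $B_{i-1}$. The columns of $C_i$ are the {\bf $\mathbf c$-vectors}. The cluster variables are the rational functions defined by the exchange relations
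\[
x_kx_k'=\prod_j y_j^{[c_{jk}]_+}x_j^{[b_{jk}]_+}+\prod_j y_j^{[-c_{jk}]_+}x_j^{[-b_{jk}]_+},
\]
where $x_j,b_{jk},c_{jk}$ belong to the seed being mutated. A rational function is homogeneous if it is a quotient of homogeneous polynomials. When the $i$-th cluster is homogeneous, let $G_i$ be the matrix whose columns are its degrees. We call $C=C_m$ and $G=G_m$ the {\bf matrices of $(B,\bk)$}. A nonzero vector $w$ is {\bf sign-coherent} of {\bf sign} $\eps$ if $\eps w\ge0$.

\begin{lemma}[cf.\ \cite{fz4,NZ}]\label{CG}
Suppose that $C_{i-1}e_{k_i}$ is sign-coherent of sign $\eps_i$ for $1\le i\le m$. Then all clusters along $\bk$ are homogeneous, and
\[
C_i=C_{i-1}P_{k_i}^{\eps_i}(B_{i-1}),\qquad G_i=G_{i-1}Q_{k_i}^{\eps_i}(B_{i-1}),\qquad G_iB_i=BC_i.
\]
In particular, $C_i$ and $G_i$ are invertible over $\mathbb Z$.
\end{lemma}

\begin{proof}
The first formula is the definition. By induction, the degrees of the two monomials in the $i$-th exchange relation differ by $(G_{i-1}B_{i-1}-BC_{i-1})e_{k_i}=0$. One of these monomials is $\prod_jx_j^{[-\eps_ib_{jk_i}]_+}$, which gives the second formula. The third follows from \eqref{pq1}.
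\end{proof}

\section{Discs and their mutations}

Let $K=\mathbb C((\tau^{\mathbb R}))$ be the field of Hahn series. It is algebraically closed and has a valuation $v$ with $v(\tau^r)=r$. Put $\mathbb D=\{a\in K\mid v(a)>0\}$. For $f=c\prod_b(s-b)^{m_b}\in K(s)^\times$ set
\[
v(f)=v(c)+\sum_bm_b\min(v(b),0),\qquad \dv f=\sum_{b\in\mathbb D}m_b[b].
\]
This is the Gauss valuation of $K(s)$, whose residue field is $\mathbb C(s)$. Two facts follow by checking linear factors. First, $\deg\dv f$ is the order at $s=0$ of the residue of $\tau^{-v(f)}f$. Second, if $a\in\mathbb D$ is neither a zero nor a pole of $f$, then
\begin{equation}\label{jensen}
v(f(a))=v(f)+\sum_{b\in\mathbb D}m_b\,v(a-b).
\end{equation}

\begin{definition}
A {\bf $B$-disc} consists of functions $Y_j\in K(s)^\times$ and finite effective divisors $Z_j$ on $\mathbb D$ with pairwise disjoint supports ($j\in I$), such that for every $k$:

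(D1) $\dv Y_k=\sum_jb_{jk}Z_j$;

(D2) $\ord_a(1+Y_k)\ge Z_k(a)$ at each point $a$ of $Z_k$, where $\ord_a0=\infty$.

\noindent Its {\bf type} is the pair of row vectors $(\theta,\nu)$ with $\theta_j=v(Y_j)$ and $\nu_j=\deg Z_j\ge0$. A pair is {\bf realizable} for $B$ if it is the type of a $B$-disc.
\end{definition}

We write $f_j=\prod_a(s-a)^{Z_j(a)}$, so that $v(f_j)=0$. By (D1), $Y_k$ has no zero or pole on $Z_k$.

\begin{lemma}\label{basic}
(1) If $\nu$ is supported on $J$, then $(\theta,\nu)$ is realizable for $B$ if and only if its restriction to $J$ is realizable for $B_J$.

(2) If $(\theta,\nu)$ is realizable, there are numbers $R_{jk}=R_{kj}\ge0$ such that
\[
\nu_k\theta_k+\sum_{j\ne k}b_{jk}R_{jk}=0\quad\text{for all }k.
\]

(3) The pair $(\theta,e_k^T)$ is realizable if and only if $\theta_k=0$.

(4) If $p\ne q$, $\theta_p=-b_{qp}$ and $\theta_q=-b_{pq}$, then $(\theta,e_p^T+e_q^T)$ is realizable.
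\end{lemma}

\begin{proof}
(1) Such a $B$-disc restricts to a $B_J$-disc. Conversely, extend a $B_J$-disc by $Z_j=0$ and $Y_j=\tau^{\theta_j}\prod_{i\in J}f_i^{b_{ij}}$ for $j\notin J$.

(2) Put $R_{jk}=\sum_{a,b}Z_k(a)Z_j(b)v(a-b)$ for $j\ne k$. At each point $a$ of $Z_k$ we have $Y_k(a)=-1$. Apply \eqref{jensen} to $Y_k$ at $a$, multiply by $Z_k(a)$, and sum over $a$.

(3) If $\nu=e_k^T$, then all $R_{jk}$ vanish, so $\theta_k=0$. Conversely, take $Z_k=[0]$ and $Y_k=-1$, and use (1).

(4) Take $Z_p=[0]$, $Z_q=[\tau]$, $Y_p=-(1-s/\tau)^{b_{qp}}$ and $Y_q=-(s/\tau)^{b_{pq}}$, and use (1).
\end{proof}

\begin{lemma}\label{discmut}
Let $(\theta,\nu)$ be realizable for $B$, and let $k\in I$.

(1) If $\eps\theta_k>0$, then $\nu_k\le\sum_j\nu_j[-\eps b_{jk}]_+$.

(2) If $k$ is admissible, then some pair $(\mu_k\theta,\nu')$ with $\nu'_j=\nu_j$ for $j\ne k$ is realizable for $\mu_kB$. If moreover $\eps\theta_k>0$, we can take $\nu'=\nu Q_k^\eps(B)$.
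\end{lemma}

\begin{proof}
We first perturb the disc. For $c\in\mathbb C\setminus\{-1\}$, the polynomial $1+cf_k$ has residue $1+cs^{\nu_k}$, so it has valuation $0$ and no zero in $\mathbb D$. Replacing $Y_k$ by $Y_k(1+cf_k)$ therefore preserves (D1), (D2) and the type.

Let $w$ be either $v$ or one of the finitely many $\ord_a$ with $a$ a point of some $Z_j$, $j\ne k$. Then $w(f_k)=0$. For all but finitely many $c$,
\[
w(1+Y_k+cf_kY_k)=\min(w(1+Y_k),w(Y_k))=\min(0,w(Y_k)).
\]
So we may assume that
\begin{equation}\label{generic}
w(1+Y_k)=\min(0,w(Y_k))\quad\text{for all these }w.
\end{equation}
Define
\[
Z_k'=\dv(1+Y_k)+\sum_j[-b_{jk}]_+Z_j-Z_k .
\]
By \eqref{generic} and (D1), the coefficient of $Z'_k$ is zero at each point of $Z_j$, $j\ne k$. At every other point $Y_k$ has no zero or pole, and the coefficient is $\ord_a(1+Y_k)-Z_k(a)\ge0$. Thus $Z_k'$ is effective and disjoint from the $Z_j$, $j\ne k$.

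The degree of $\dv(1+Y_k)$ is $0$ if $\theta_k>0$, and is $\deg\dv Y_k=\sum_jb_{jk}\nu_j$ if $\theta_k<0$. Hence, when $\eps\theta_k>0$,
\[
0\le\deg Z'_k=\sum_j\nu_j[-\eps b_{jk}]_+-\nu_k=(\nu Q_k^\eps(B))_k .
\]
This proves (1).

Now let $k$ be admissible. Put $Y'_k=Y_k^{-1}$, and for $j\ne k$ put $Z_j'=Z_j$ and
\[
Y'_j=Y_jY_k^{[b_{kj}]_+}(1+Y_k)^{-b_{kj}}=Y_j\bigl(1+Y_k^{-\sgn b_{kj}}\bigr)^{-b_{kj}}.
\]
By \eqref{generic}, the valuations of the $Y'_j$ form the vector $\mu_k\theta$. For $j\neq k$, the definition of $Z'_k$ gives
\[
\dv Y'_j=-b_{kj}Z'_k+\sum_{i\ne k}\bigl(b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj}\bigr)Z_i .
\]
By \eqref{mut} this is (D1) for $\mu_kB$, and (D1) for $Y_k'$ is clear.

At a point $a$ of $Z'_k$ we have $\ord_a(1+Y_k^{-1})=\ord_a(1+Y_k)\ge Z_k'(a)$, so (D2) holds for $k$. Let $j\ne k$ and let $a$ be a point of $Z_j$. If $b_{kj}=0$, then $Y'_j=Y_j$. Otherwise, by admissibility, $Y_k^{-\sgn b_{kj}}$ vanishes at $a$ to order $|b_{jk}|Z_j(a)\ge Z_j(a)$. In both cases $\ord_a(Y'_j-Y_j)\ge Z_j(a)$, so (D2) holds for $j$.
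\end{proof}

\section{Sign-coherence of $\mathbf g$-vectors}

Let $\bk=(k_1,\dots,k_m)$ be admissible for $B$, with matrices $C,G$. We denote by $C^*,G^*$ the matrices of $(B_m^T,(k_m,\dots,k_1))$. For $m\ge1$, we denote by $C^\circ,G^\circ$ the matrices of $(B_1,(k_2,\dots,k_m))$.

\begin{proposition}\label{main}
All these matrices are defined, and the following hold.

(a) The columns of $C$ are sign-coherent.

(b) The rows of $G$ are sign-coherent.

(c) For all $k,l$, we have $Ce_k\in\{\pm e_l\}$ if and only if $e_l^TG\in\{\pm e_k^T\}$.

(d) $C^*=G^T$ and $G^*=C^T$.

(e) If $m\ge1$, $l=k_1$ and $\delta$ is the sign of $e_l^TG^\circ$, then $C=P_l^\delta(B)C^\circ$ and $G=Q_l^\delta(B)G^\circ$.
\end{proposition}

\begin{proof}
We use induction on $m$, for all $B$ and $\bk$ at once. The case $m=0$ is trivial. Let $m\ge1$. By (a) for shorter sequences, Lemma \ref{CG} applies to all admissible sequences of length at most $m$. So the matrices are defined and invertible over $\mathbb Z$. In particular, a row or column with only one nonzero entry has this entry equal to $\pm1$.

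\smallskip
\emph{Step 1: proof of (e).} For $m=1$ this is Lemma \ref{CG}. Let $m\ge2$, $k=k_m$ and $A=B_{m-1}$. Let $C',G'$ be the matrices of $(B_1,(k_2,\dots,k_{m-1}))$, so that $G'A=B_1C'$. Write $P^\pm,Q^\pm$ for $P_k^\pm(A),Q_k^\pm(A)$, and $\bar P^\pm,\bar Q^\pm$ for $P_l^\pm(B),Q_l^\pm(B)$. Let $\eps$ and $\eta$ be the signs of $C'e_k$ and $e_l^TG'$. By induction and Lemma \ref{CG},
\[
C=\bar P^\eta C'P^{\eps'},\quad G=\bar Q^\eta G'Q^{\eps'},\quad C^\circ=C'P^\eps,\quad G^\circ=G'Q^\eps,
\]
where $\eps'$ is the sign of $C_{m-1}e_k=\bar P^\eta C'e_k$.

Suppose $C'e_k\ne\pm e_l$. Then $e_l^TG'\ne\pm e_k^T$ by (c). Multiplication by $\bar P^\eta$ leaves a nonzero coordinate of $C'e_k$ unchanged, so $\eps'=\eps$. Likewise $\delta=\eta$, and (e) follows.

Otherwise $C'e_k=\eps e_l$ and $e_l^TG'=\eta e_k^T$, so $\eps'=-\eps$ and $\delta=-\eta$. By \eqref{pq3} and $G'A=B_1C'$,
\begin{align*}
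\bar P^{-\eta}C'P^\eps-\bar P^\eta C'P^{-\eps}
&=\eta e_le_l^TB_1C'P^\eps+\eps\bar P^\eta C'e_ke_k^TA\\
&=e_le_k^TAP^\eps+\bar P^\eta e_le_k^TA=0,\\
\bar Q^{-\eta}G'Q^\eps-\bar Q^\eta G'Q^{-\eps}
&=-\eta B_1e_le_l^TG'Q^\eps-\eps\bar Q^\eta G'Ae_ke_k^T\\
&=-B_1e_le_k^TQ^\eps-\bar Q^\eta B_1e_le_k^T=0.
\end{align*}
This is (e).

\smallskip
\emph{Step 2: proof of (d).} By induction, the matrices of $(B_m^T,(k_m,\dots,k_2))$ are $(G^\circ)^T$ and $(C^\circ)^T$, in this order. Column $l=k_1$ of the first has sign $\delta$. By Lemma \ref{CG}, \eqref{pq1}, \eqref{pq2} and (e),
\[
C^*=(G^\circ)^TP_l^\delta(B_1^T)=(Q_l^\delta(B)G^\circ)^T=G^T,
\]
and in the same way $G^*=(P_l^\delta(B)C^\circ)^T=C^T$.

\smallskip
\emph{Step 3: proof of (b).} Fix any $l\in I$, and put
\[
\theta^i=\sum_{j\ne l}e_j^TC_i,\qquad\gamma^i=e_l^TG_i .
\]
We claim that for $0\le i\le m$, one of the pairs $(\theta^i,\pm\gamma^i)$ is realizable for $B_i$. For $i=0$ this is Lemma \ref{basic}(3). Assume the claim for some $i<m$. Let $k=k_{i+1}$, and let $\eps$ be the sign of $C_ie_k$.

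If $C_ie_k\ne\pm e_l$, then $\eps\theta^i_k>0$. Since $\theta^{i+1}=\theta^iP_k^\eps(B_i)$ and $\gamma^{i+1}=\gamma^iQ_k^\eps(B_i)$, the claim for $i+1$ follows from Lemma \ref{discmut}(2). If $C_ie_k=\pm e_l$, then $\gamma^i=\pm e_k^T$ by (c) for length $i$. Hence $\gamma^{i+1}=-\gamma^i$ and $\theta^{i+1}_k=0$, and the claim follows from Lemma \ref{basic}(3).

The second member of a realizable pair is non-negative. So $\gamma^m$ is sign-coherent, which proves (b).

\smallskip
\emph{Step 4: proof of (a) and (c).} We now have (b) and (d) for all admissible sequences of length $m$. Applying (b) to $G^*=C^T$ gives (a).

Suppose $e_l^TG=\pm e_k^T$. By Step 3, $(\theta^m,e_k^T)$ is realizable, so $\theta_k^m=0$ by Lemma \ref{basic}(3). By (a), this forces $Ce_k=\pm e_l$. The same implication for $C^*,G^*$ gives the converse, by (d).
\end{proof}

\begin{theorem}\label{sign}
Let $B$ be any exchange matrix. Every cluster reached by an admissible sequence is homogeneous and satisfies Conjectures \ref{c1} and \ref{c2}, and its $\mathbf c$-vectors are sign-coherent.
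\end{theorem}

\begin{proof}
Combine Lemma \ref{CG} with Proposition \ref{main}(a) and (b).
\end{proof}

\section{The recurrence of $\mathbf g$-vectors}

\begin{theorem}\label{rec}
Let $B$ be any exchange matrix and $k$ an admissible index. Then Conjecture \ref{c3} holds in direction $k$ for every cluster reached by an admissible sequence.
\end{theorem}

\begin{proof}
Let $G$ belong to $(B,(k_1,\dots,k_m))$, and let $\delta$ be the sign of its $k$-th row. The same vertex of the mutation tree is reached from $\mu_kB$ by the admissible sequence $(k,k_1,\dots,k_m)$. By Proposition \ref{main}(e) and \eqref{pq1}, the new matrix of $\mathbf g$-vectors is $Q_k^{-\delta}(B)G$. Thus $g'_k=-g_k$, and $g'_i=g_i+[\delta b_{ik}]_+g_k$ for $i\ne k$. Since $\delta g_k\ge0$, this is the required formula.
\end{proof}

The other tropical duality of \cite{NZ,Pan} also holds without totality.

\begin{proposition}\label{dual}
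Let $\bk$ be admissible, and let $C^\vee,G^\vee$ be the matrices of $(-B^T,\bk)$. Then corresponding columns of $C$ and $C^\vee$ have the same sign, and $G^TC^\vee=\Id=(G^\vee)^TC$.
\end{proposition}

\begin{proof}
We use induction on the length. The signs $\eps_i$ of Lemma \ref{CG} for $B$ and $-B^T$ agree by induction, so \eqref{pq2} gives the two identities. By Proposition \ref{main}(e), $Ce_k$ and $C^\circ e_k$ have opposite signs exactly when $C^\circ e_k=\pm e_l$, where $l=k_1$. The same holds for $-B^T$. By Proposition \ref{main}(c) and induction,
\[
C^\circ e_k=\pm e_l\iff(G^\circ)^Te_l=\pm e_k\iff (C^\vee)^\circ e_k=\pm e_l .
\]
Since $C^\circ e_k$ and $(C^\vee)^\circ e_k$ have the same sign, so do $Ce_k$ and $C^\vee e_k$.
\end{proof}

\begin{example}
The matrix
\[
B=\begin{pmatrix}0&2&-3\\-2&0&2\\5&-2&0\end{pmatrix}
\]
is not totally sign-skew-symmetric, because the entries $(1,3)$ and $(3,1)$ of $\mu_2B$ both equal $1$. However, all the sequences $(1,3,1,3,\dots)$ are admissible. Indeed, along them the sizes of the two entries of row $2$, and those of column $2$, evolve from $(2,2)$ by steps $(a,b)\mapsto(b,\lambda b-a)$ with $\lambda\in\{3,5\}$. These numbers stay positive, so the sign pattern is reversed at each step.
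\end{example}

\begin{proposition}\label{sharp}
Suppose that $k$ is not admissible for the exchange matrix $B$. Then either $\mu_kB$ has a nonzero diagonal entry, or Conjecture \ref{c1} fails after at most three mutations in direction $k$ and one other direction.
\end{proposition}

\begin{proof}
If $b_{kj}b_{jk}>0$ for some $j$, then the entry $(j,j)$ of $\mu_kB$ is $\pm b_{kj}b_{jk}$. Otherwise there is a pair $\{p,q\}$ containing $k$ with $b_{pq}=b\ne0$ and $b_{qp}=0$. Mutations in directions $p,q$ keep $b_{pp}=b_{qq}=0$, which is all that the proof of Lemma \ref{CG} needs.

If $b>0$, the sequence $(p,q,p)$ has signs $(+,+,-)$, and the $p$-th and $q$-th $\mathbf g$-vectors acquire $p$-th coordinates $1$ and $-b$. If $b<0$, the sequence $(q,p)$ has signs $(+,+)$, and these coordinates become $-1$ and $-b$.
\end{proof}

\section{Totality via reddening sequences}

An admissible sequence is {\bf reddening} if all entries of its matrix $C$ are $\le0$. For quivers, the first assertion of the next lemma is in \cite{BDP} and the invariance under mutation is in \cite{Mu}. For totally sign-skew-symmetric matrices, see \cite{LiuPan}.

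\begin{lemma}\label{redinv}
For an admissible reddening sequence of $B$ we have $C=G=-\Pi$, where $\Pi$ is a permutation matrix. Moreover $-B$ has an admissible reddening sequence, and so does $\mu_kB$ for every admissible $k$.
\end{lemma}

\begin{proof}
The matrix $C^{-1}=(G^\vee)^T$ has sign-coherent columns, and $C\le0$ forces $C^{-1}\le0$. So $-C$ and its inverse are non-negative integer matrices, and $-C$ is a permutation matrix $\Pi$. By Proposition \ref{main}(c), $G$ equals $\Pi$ up to signs of rows. Since $G^TC^\vee=\Id$ and $C^\vee\le0$, we get $G=-\Pi$. Hence $B_m=\Pi^{-1}B\Pi$.

By Proposition \ref{main}(d), the reversed sequence is reddening for $B_m^T$. After relabelling, $B^T$ has an admissible reddening sequence, and by Proposition \ref{dual} so does $-B$.

Let $k$ be admissible for $B$, and let $\Pi e_{k'}=e_k$. Then $k'$ is admissible for $B_m$. The matrices of $(B,(k_1,\dots,k_m,k'))$ are $-P_k^-(B)\Pi$ and $-Q_k^-(B)\Pi$, and the $k$-th row of the latter is $e_{k'}^T$. By Proposition \ref{main}(e), the $\mathbf c$-vectors of $(\mu_kB,(k,k_1,\dots,k_m,k'))$ form the matrix $-P_k^+(\mu_kB)P_k^-(B)\Pi=-\Pi$.
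\end{proof}

\begin{theorem}\label{red}
An exchange matrix with an admissible reddening sequence is totally sign-skew-symmetric.
\end{theorem}

\begin{proof}
By Lemma \ref{redinv} and induction, it suffices to show that such a matrix $B$ is sign-skew-symmetric. Suppose it is not. Replacing $B$ by $-B$ if necessary, we have $b_{qp}<0$ and $b_{pq}\le0$ for some $p\ne q$. Put $\theta_p=-b_{qp}$, $\theta_q=-b_{pq}$, and $\theta_j=1$ for all other $j$.

We claim that along the reddening sequence there are integers $\alpha_i$ such that
\[
\bigl(\theta C_i,\ (e_p^T+\alpha_ie_q^T)G_i\bigr)
\]
is realizable for $B_i$. For $i=0$ this is Lemma \ref{basic}(4). Assume it for $i$, let $k=k_{i+1}$, and let $\eps$ be the sign of $C_ie_k$. Then $\eps\theta C_ie_k\ge0$, so $\mu_k(\theta C_i)=\theta C_{i+1}$.

If the inequality is strict, Lemma \ref{discmut}(2) gives the claim with $\alpha_{i+1}=\alpha_i$. Otherwise $C_ie_k=\pm e_q$, because $\theta_j>0$ for $j\ne q$. Then $e_q^TG_{i+1}=\pm e_k^T$ by Proposition \ref{main}(c). The vector $\nu'$ of Lemma \ref{discmut}(2) differs from $(e_p^T+\alpha_ie_q^T)G_{i+1}$ only in the $k$-th coordinate, so it again has the required form.

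For $i=m$ we obtain a realizable pair whose second member $-(e_p^T+\alpha_me_q^T)\Pi$ has a negative coordinate. This is a contradiction.
\end{proof}

For example, order the indices of an acyclic sign-skew-symmetric matrix so that $b_{ij}\le0$ for $i<j$. Each mutation in $(1,\dots,n)$ only changes signs, so this sequence is admissible and $C=-\Id$. This recovers the totality theorem of \cite{HL}.

\section{Totality via unfolding}

We use the orbit mutations of \cite{HL}, but with skew-symmetrizable matrices in place of quivers. The multiplicative group $\Gamma=\mathbb Q_{>0}$ acts on $\widetilde I=I\times\Gamma$ through the second factor. Write $[i]=\{i\}\times\Gamma$, and put $d_u=g$ for $u=(i,g)$.

\begin{definition}
A {\bf covering} of $B$ is a $\Gamma$-invariant integer matrix $\wB=(\wb_{uw})$ indexed by $\widetilde I$, with finitely many nonzero entries in each row and column, such that

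(i) $d_w\wb_{uw}=-d_u\wb_{wu}$ for all $u,w$;

(ii) $\wb_{uw}=0$ whenever $u,w$ lie in the same orbit;

(iii) $\sum_{u\in[i]}\wb_{uw}=b_{ij}$ for $w\in[j]$.

\noindent It is {\bf coherent} if no block $[i]\times[j]$ contains entries of both signs.
\end{definition}

By invariance, we also have $\sum_{w\in[j]}\wb_{uw}=b_{ij}$ for $u\in[i]$. A sign-skew-symmetric matrix has the covering
\begin{equation}\label{canon}
\wb_{(i,g),(j,h)}=\begin{cases}b_{ij}&\text{if }hb_{ij}=-gb_{ji},\\0&\text{otherwise.}\end{cases}
\end{equation}

By (ii), the mutations at the elements of an orbit $[k]$ commute. Their composite $\mu_{[k]}\wB$ is invariant, has finitely many nonzero entries in each row and column, and satisfies (i). If $\wB$ is coherent, then $B$ is sign-skew-symmetric by (i) and (iii). In that case, summing \eqref{mut} over orbits shows that $\mu_{[k]}\wB$ is a covering of $\mu_kB$. A covering is an {\bf unfolding} if it is coherent and stays so under all sequences of orbit mutations.

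We regard $\theta\in\mathbb R^I$ as a function on $\widetilde I$ that is constant on orbits. Let $\wn$ be a finitely supported integer vector on $\widetilde I$, and put $(\pi\wn)_i=\sum_{u\in[i]}\wn_u$. We call $(\theta,\wn)$ realizable for $\wB$, or for an orbit mutation of it, if it is realizable on a finite principal submatrix containing the support of $\wn$. By Lemma \ref{basic}(1), the choice of this submatrix does not matter.

Multiply the equations of Lemma \ref{basic}(2) by $d_w$ and add them. Using (i), we obtain for every realizable pair and every union of orbits $U$
\begin{equation}\label{weil}
\sum_{w\in U}d_w\wn_w\theta_w=-\sum_{w\in U,\ u\notin U}d_w\wb_{uw}R_{uw},\qquad R_{uw}\ge0 .
\end{equation}

\begin{lemma}\label{orbit}
Let $\wB$ be a covering, and let $\eps\theta_k>0$. Define $\theta'_k=-\theta_k$, $\wn'_w=\wn_w$ for $w\notin[k]$, and
\[
\theta'_w=\theta_w+\theta_k\sum_{z\in[k]}[\eps\wb_{zw}]_+\quad(w\notin[k]),\qquad
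\wn'_z=-\wn_z+\sum_u\wn_u[-\eps\wb_{uz}]_+\quad(z\in[k]).
\]
Then $(\theta,\wn)$ is realizable for $\wB$ if and only if $(\theta',\wn')$ is realizable for $\mu_{[k]}\wB$. If $\wB$ is coherent, then $\theta'=\mu_k\theta$ and $\pi\wn'=(\pi\wn)Q_k^\eps(B)$.
\end{lemma}

\begin{proof}
Let $J$ consist of the support of $\wn$ and all its neighbours in $[k]$. This finite set contains the support of $\wn'$. Mutating $\wB_J$ successively at the elements of $J\cap[k]$ gives $(\mu_{[k]}\wB)_J$. These mutations are admissible by (i), so Lemma \ref{discmut}(2) gives one implication. This argument uses (ii) only for the orbit $[k]$. It therefore applies to $\mu_{[k]}\wB$ with the sign $-\eps$, which gives the converse. The last assertion follows by summing over orbits.
\end{proof}

Let $O^+$ and $O^-$ be the open positive and negative orthants of $\mathbb R^I$. Call $\theta\in\mathbb R^I$ {\bf generic} if the rational linear forms vanishing at $\theta$ form a space of dimension at most one. Genericity is preserved by mutation and by restriction to a subset of $I$.

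\begin{definition}
A realizable pair $(\theta,\wn)$ {\bf descends} if $\pi\wn$ is a sum, possibly empty, of vectors $\nu$ such that $(\theta,\nu)$ is realizable for $B$. A covering is {\bf good} if there is a connected open set $\Omega\supseteq O^+\cup O^-$ such that every realizable pair with generic $\theta\in\Omega$ descends.
\end{definition}

\begin{lemma}\label{coh}
A good covering is coherent.
\end{lemma}

\begin{proof}
Suppose that the block $[p]\times[q]$ has entries of both signs. Fix $u\in[p]$. Then the four numbers
\[
\alpha^\pm=\sum_{z\in[q]}[\pm\wb_{uz}]_+,\qquad\beta^\pm=\sum_{z\in[q]}[\pm\wb_{zu}]_+
\]
are positive, and $b_{pq}=\alpha^+-\alpha^-$.

Put $h(\theta)=\theta_p+\beta^\eps\theta_q$, where $\eps\theta_q\ge0$. This continuous function is positive on $O^+$ and negative on $O^-$, so it has a zero in $\Omega$. Its zero set is a union of two rational half-hyperplanes, in which the generic points with $\theta_q\ne0$ are dense. Choose such a point $\theta\in\Omega$, and let $\eps=\sgn\theta_q$.

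Apply Lemma \ref{orbit} with $k=q$ to
\[
\wn=e_u^T+\sum_{z\in[q]}[-\eps\wb_{uz}]_+e_z^T .
\]
We get $\wn'=e_u^T$ and $\theta'_u=h(\theta)=0$. By Lemma \ref{basic}(3), $(\theta',\wn')$ is realizable. Hence $(\theta,\wn)$ is realizable, and it descends.

Now $\pi\wn=e_p^T+\alpha^{-\eps}e_q^T$. Applying Lemma \ref{discmut}(1) in direction $q$ to each summand of $\pi\wn$ and adding, we find
\[
\alpha^{-\eps}\le[-\eps b_{pq}]_+=[\alpha^{-\eps}-\alpha^\eps]_+ .
\]
This is impossible, since $\alpha^+$ and $\alpha^-$ are positive.
\end{proof}

\begin{lemma}\label{goodmut}
If $\wB$ is a good covering of $B$, then $\mu_{[k]}\wB$ is a good covering of $\mu_kB$.
\end{lemma}

\begin{proof}
By Lemma \ref{coh}, $k$ is admissible for $B$ and $\mu_{[k]}\wB$ is a covering of $\mu_kB$. Let $F^\pm$ be the set where $\theta_k=0$ and $\pm\theta_j>0$ for all $j\ne k$, and put
\[
\Omega'=\mu_k(\Omega)\cup O^+\cup O^-\cup F^+\cup F^- .
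\]
Near a point of $F^\pm$, one side of the hyperplane $\theta_k=0$ lies in $O^\pm$ and the other lies in $\mu_k(O^\pm)\subseteq\mu_k(\Omega)$. So $\Omega'$ is open and connected.

Let $(\theta',\wn')$ be realizable for $\mu_{[k]}\wB$, with $\theta'\in\Omega'$ generic. Taking $U=\widetilde I$ in \eqref{weil} gives
\[
\sum_wd_w\wn'_w\theta'_w=0 .
\]
If $\theta'\in O^\pm$, this forces $\wn'=0$. If $\theta'_k=0$, genericity forces $\wn'$ to be supported on $[k]$. Then $\pi\wn'$ is a multiple of $e_k^T$, and the pair descends by Lemma \ref{basic}(3).

In the remaining case, $\theta'=\mu_k\theta$ for a generic $\theta\in\Omega$ with $\eps\theta_k>0$. By Lemma \ref{orbit}, $\pi\wn'=(\pi\wn)Q_k^\eps(B)$ for some realizable pair $(\theta,\wn)$. This pair descends. Applying Lemma \ref{discmut}(2) to each summand of $\pi\wn$ shows that $(\theta',\wn')$ descends.
\end{proof}

A sign-skew-symmetric matrix $B$ is a {\bf triangular extension} of $B_{I_1}$ and $B_{I_2}$ if $I=I_1\sqcup I_2$ and $b_{ij}\ge0$ for all $i\in I_1$ and $j\in I_2$.

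\begin{lemma}\label{goodext}
Skew-symmetrizable matrices have good coverings. The class of matrices with a good covering is closed under principal submatrices and triangular extensions.
\end{lemma}

\begin{proof}
Let $B$ be skew-symmetrizable, and choose $r_i\in\Gamma$ with $r_jb_{ij}=-r_ib_{ji}$. The covering \eqref{canon} is the direct sum of the copies of $B$ indexed by the sets $\{(i,gr_i)\mid i\in I\}$, $g\in\Gamma$. A disc for a direct sum restricts to a disc for each summand. So every realizable pair descends, and we take $\Omega=\mathbb R^I$.

Let $\wB$ be good and $J\subseteq I$. Restrict $\wB$ to $J\times\Gamma$, and take the projection of $\Omega$ to $\mathbb R^J$. A generic point of this projection lifts to a generic point of $\Omega$: choose the other coordinates linearly independent over $\mathbb Q$ modulo the span of the given ones. Lemma \ref{basic}(1) then shows that the restricted covering is good.

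Finally, let $B$ be a triangular extension of two matrices with good coverings, with open sets $\Omega_r\subseteq\mathbb R^{I_r}$ and orthants $O_r^\pm$ for $r=1,2$. Join the two coverings by the entries \eqref{canon}. This gives a covering of $B$ whose entries are $\ge0$ in rows over $I_1$ and columns over $I_2$, and $\le0$ in the transposed positions. Put
\[
\Omega=(\Omega_1\times O_2^+)\cup(O_1^-\times\Omega_2).
\]
Both parts contain $O_1^-\times O_2^+$, so $\Omega$ is connected. It is open and contains $O^\pm$.

Let $(\theta,\wn)$ be realizable, with $\theta\in\Omega_1\times O_2^+$ generic. For $U=I_2\times\Gamma$ the right side of \eqref{weil} is $\le0$, while $\theta>0$ on $U$. Hence $\wn$ vanishes on $U$. The pair now descends, by Lemma \ref{basic}(1) and the goodness of the first covering. If instead $\theta\in O_1^-\times\Omega_2$, take $U=I_1\times\Gamma$. The right side of \eqref{weil} is then $\ge0$ while $\theta<0$ on $U$, and we conclude with the second covering.
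\end{proof}

Let $\mathcal S$ be the smallest class of exchange matrices that contains all skew-symmetrizable matrices and is closed under admissible mutations, principal submatrices and triangular extensions. It is modelled on the class $\mathcal P$ of Kontsevich and Soibelman \cite{KS} (see also \cite{Cao}), but here the extensions need not be skew-symmetrizable.

\begin{theorem}\label{total}
Every matrix in $\mathcal S$ has an unfolding and is totally sign-skew-symmetric. In particular, Conjectures \ref{c1}--\ref{c3} hold for all its clusters.
\end{theorem}

\begin{proof}
By Lemmas \ref{goodmut} and \ref{goodext}, every matrix $B$ in $\mathcal S$ has a good covering. By Lemmas \ref{coh} and \ref{goodmut}, its iterated orbit mutations are coherent coverings of the corresponding mutations of $B$. These are therefore sign-skew-symmetric. The last assertion follows from Theorems \ref{sign} and \ref{rec}.
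\end{proof}

For a sign-skew-symmetric matrix $B$, let $\Delta(B)$ be the directed graph with an arrow $i\to j$ whenever $b_{ij}>0$.

\begin{corollary}\label{cycles}
Let $B$ be sign-skew-symmetric. Suppose that
\[
|b_{i_1i_2}b_{i_2i_3}\cdots b_{i_ri_1}|=|b_{i_2i_1}b_{i_3i_2}\cdots b_{i_1i_r}|
\]
for every oriented cycle $i_1\to\cdots\to i_r\to i_1$ of $\Delta(B)$. Then $B$ is totally sign-skew-symmetric.
\end{corollary}

\begin{proof}
Give each arrow $i\to j$ the weight $|b_{ji}/b_{ij}|$. By hypothesis, the product of the weights along any closed oriented walk is $1$. Fix a vertex in a strongly connected component. The product $r_j$ of the weights along an oriented path from this vertex to a vertex $j$ of the component is then independent of the path. It follows that $r_jb_{ij}=-r_ib_{ji}$ within the component. So $B$ is an iterated triangular extension of skew-symmetrizable matrices, and Theorem \ref{total} applies.
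\end{proof}

\begin{example}
For all positive integers $a,b,c,a',b',c'$, the matrix
\[
\begin{pmatrix}0&a&b&c\\-a'&0&2&-2\\-b'&-2&0&2\\-c'&2&-2&0\end{pmatrix}
\]
is totally sign-skew-symmetric. It is not acyclic, since it contains the Markov quiver, and it is skew-symmetrizable only if $a/a'=b/b'=c/c'$.
\end{example}

\begin{remark}\label{open}
Principal submatrices of a totally sign-skew-symmetric matrix are totally sign-skew-symmetric. We do not know whether, conversely, a triangular extension of two \emph{arbitrary} totally sign-skew-symmetric matrices is again one. A positive answer would reduce the problem of totality to strongly connected matrices. Theorem \ref{total} gives this answer when both matrices belong to $\mathcal S$.
\end{remark}

\end{document}
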